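\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\slp}{\mathrm{sl}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title{A Superquadratic Lower Bound on the Number of\\ Sweeping Sequences of Planar Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sweeping sequence of a point set is an ordering in which every initial segment can be cut off by a line. We show that every set of $n$ points in general position in the plane has $\Omega(n^{7/3})$ sweeping sequences. This improves the bound $n(n-1)$ that comes from translating a line across the set. The proof charges each spanned line to one of its points, by an amount that decreases with the number of sweeping sequences passing through the line.

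In $\RR^d$ we obtain the bound $\Omega(n^{2d-5/3})$. Hence, on every zonotope of fixed dimension at least three with $n$ generators in general position, only an $O(n^{-1/3})$ fraction of the monotone paths are coherent. We complement the planar bound by a set with fewer than $2n^3$ sweeping sequences.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ points in the plane, no three of them collinear. A subset $A\subseteq S$ is \emph{separable} if some affine function is negative on $A$ and positive on $S\setminus A$. A \emph{sweeping sequence} of $S$ is an ordering $p_1,\dots,p_n$ of its points such that $\{p_1,\dots,p_k\}$ is separable for every $k$. The separating lines may turn as the sweep advances. If they can all be taken parallel, we call the sequence \emph{straight}.

We write $\sw(S)$ for the number of sweeping sequences of $S$, and $\underline{\sw}(n)$ for its minimum over all such sets of $n$ points. The same definitions apply in $\RR^d$, where general position means that no hyperplane contains $d+1$ of the points. This paper is concerned with lower bounds on these numbers.

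\paragraph{Previous work.}
The straight sequences are the permutations in the circular sequence of Goodman and Pollack \cite{GP80}. There are at most $n(n-1)$ of them, with equality when no two spanned lines are parallel. A small perturbation of $S$ does not change its separable subsets, so $\underline{\sw}(n)\ge n(n-1)$. In $\RR^d$, a generic set has $\Theta(n^{2d-2})$ straight sequences and no set has more \cite{Cov67}, which gives the lower bound $\Omega(n^{2d-2})$. We know of no earlier lower bound of larger order, in any dimension.

A set in convex position has $n2^{n-2}$ sweeping sequences, but far fewer are possible. The recent paper \cite{SS26} constructs planar sets with at most $2^{3\log^2n+O(\log n)}$ of them, and leaves open whether polynomially many can be achieved.\footnote{Logarithms are to base $2$. Implied constants depend only on the dimension.}

\paragraph{Related problems.}
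Padrol and Philippe \cite{PP24} study sweeping sequences under the name \emph{pseudo-sweeps}. They are the monotone paths, with respect to the last coordinate, on the zonotope generated by the vectors $(p,1)$, $p\in S$. The straight ones are the \emph{coherent} paths of Billera and Sturmfels \cite{BS92}. Edman, Jiradilok, Liu, and McConville \cite{EJLM21} classified the zonotopes all of whose cellular strings are coherent. It is natural to ask the quantitative question, namely whether coherent paths can remain a constant fraction as $n$ grows.

In the dual arrangement, sweeping sequences are close relatives of \emph{cutpaths}. The maximum number of cutpaths was studied by Knuth \cite{Knu92} and by Felsner and Valtr \cite{FV11}, in order to count pseudoline arrangements.

\paragraph{Our results.}
Our main result is that $\underline{\sw}(n)=\Omega(n^{7/3})$ (Theorem \ref{th:main}). The same gain of $n^{1/3}$ carries over to every dimension (Theorem \ref{th:high}). Thus, in general position, the straight sequences are always a vanishing fraction of all sweeping sequences.

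We also show that $\underline{\sw}(n)<2n^3$ (Theorem \ref{th:upper}). Hence the minimum is polynomial, as asked in \cite{SS26}, but it is not quadratic. We do not determine its exact order. Table \ref{ta:results} compares the bounds.

\begin{table}[ht]
\caption{Bounds on the minimum number of sweeping sequences.}\label{ta:results}
\centering
\begin{tabular}{c|c|c}
\hline\hline
 & Previous bound & New bound\\
\hline
Lower bound, plane & $n(n-1)$ \cite{GP80} & $\Omega(n^{7/3})$\\[0.5ex]
Lower bound, $\RR^d$ & $\Omega(n^{2d-2})$ \cite{Cov67} & $\Omega(n^{2d-5/3})$\\[0.5ex]
Upper bound, plane & $2^{3\log^2n+O(\log n)}$ \cite{SS26} & $2n^3$\\[0.5ex]
\hline
\end{tabular}
\end{table}

\section{Weights of Spanned Lines}

In this section we give each spanned line a weight, and reduce the problem to showing that few lines have small weight.

\paragraph{Assumptions and notations.}
After a small perturbation, we may assume that no two lines spanned by $S$ are parallel. Let $h$ be the number of vertices of the convex hull of $S$. A spanned line is \emph{inner} if neither of its two points is a hull vertex.

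The complement of a separable set is separable. If a line contains one or two points of $S$, then the points strictly on one side of it, together with any subset of the points on it, form a separable set.

For separable sets $A\subseteq B$, a \emph{chain} from $A$ to $B$ is an ordering of $B\setminus A$ such that adding its points to $A$, one at a time, produces only separable sets. Let $\ch(A,B)$ be the number of these chains. Thus $\sw(S)=\ch(\emptyset,S)$.

\begin{lemma}\label{le:chain}
If $A\subseteq B\subseteq C$ are separable, then $\ch(A,B)\ge1$ and $\ch(A,C)\ge\ch(A,B)\,\ch(B,C)$.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be affine functions that witness the separability of $A$ and of $B$. As $\tau$ goes from $0$ to $1$, the function $(1-\tau)f+\tau g$ changes sign once at each point of $B\setminus A$, and at no other point of $S$. After perturbing $f$, these changes occur at distinct times, and they define a chain. The second inequality follows by concatenating chains.
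\end{proof}

Two consecutive points of a sweeping sequence form a \emph{flippable pair} if exchanging them gives another sweeping sequence.

\begin{lemma}\label{le:logs}
{\rm (i)} In any dimension, a sweeping sequence has at most $2\log\sw(S)$ flippable pairs.

\noindent{\rm (ii)} In the plane, $h\le 3+\log\sw(S)$.
\end{lemma}

\begin{proof}
(i) Exchanging the points in positions $k$ and $k+1$ changes only the initial segment of length $k$. Hence flippable pairs whose positions $k$ have the same parity can be exchanged independently. A sequence with $f$ flippable pairs therefore yields at least $2^{f/2}$ sweeping sequences.

(ii) Let $a_1,\dots,a_h$ be the hull vertices in cyclic order. For $2\le i\le j\le h-1$, let $S_{ij}$ consist of the points strictly on the side of the line $a_{i-1}a_{j+1}$ that contains $a_i$. This set is separable, the hull vertices in it are $a_i,\dots,a_j$, and it grows with the interval $[i,j]$. There are $2^{h-3}$ ways to build $[2,h-1]$ from a single index by adding one index at a time at either end. By Lemma \ref{le:chain}, each of them extends to a sweeping sequence, and these sequences order the hull vertices differently.
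\end{proof}

\paragraph{Weights.}
Let $e$ be a spanned line, and let $A$ and $B$ be the sets of points strictly on its two sides. The \emph{weight} of $e$ is
\[
m(e):=\ch(\emptyset,A)\cdot\ch(\emptyset,B).
\]

\begin{lemma}\label{le:reduction}
Let $\beta\ge1$ and $K$ be constants such that, for every $S$, the sum of $m(e)^{-\beta}$ over the inner lines is at most $Khn$. Then $\underline{\sw}(n)=\Omega\left(n^{2+1/\beta}/\log^2n\right)$.
\end{lemma}

\begin{proof}
We may assume that $\sw(S)\le n^3$, so $h=O(\log n)$ by Lemma \ref{le:logs}(ii). The number of inner lines is then $N=\binom{n-h}{2}=\Theta(n^2)$. Since $x^{-\beta}$ is convex, their average weight is at least $(N/(Khn))^{1/\beta}$.

For a spanned line $e$ with sides $A$ and $B$, concatenate a chain from $\emptyset$ to $A$, the two points of $e$, and the reversal of a chain from $\emptyset$ to $B$. This gives $m(e)$ sweeping sequences in which the points of $e$ form a flippable pair. By Lemma \ref{le:logs}(i),
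\[
2\,\sw(S)\log\sw(S)\ \ge\ \sum_e m(e)\ \ge\ N\left(\frac{N}{Khn}\right)^{1/\beta},
\]
and the lemma follows.
\end{proof}

\section{Staircases}\label{sec:stairs}

We now attach to an inner line two nested families of separable sets, one on each side. We then show that they force many chains.

Fix an inner line $e$ and a hull edge that it crosses. Apply a rigid motion that puts this edge on the $y$-axis and all other points of $S$ to its right. Let $z_0$ be the lower endpoint of the edge and $z_1$ the upper one. No other spanned line is vertical. We write $\slp(u,v)$ for the slope of the line $uv$, and $\sigma$ for the slope of $e$.

\paragraph{The staircase of a line.}
For $i\ge1$, as long as $z_i$ is not on $e$, we define $z_{i+1}$ as follows.
\begin{itemize}
\item If $i$ is odd, then $z_i$ is above $e$. Among the points $y\in S$ that are on or below $e$ and to the right of $z_i$, let $z_{i+1}$ maximize $\slp(z_i,y)$.
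\item If $i$ is even, then $z_i$ is below $e$. Among the points $y\in S$ that are on or above $e$ and to the left of $z_i$, let $z_{i+1}$ maximize $\slp(z_i,y)$.
\end{itemize}
Let $\ell_i$ be the line $z_iz_{i+1}$ and let $s_i$ be its slope, with $s_0=-\infty$. For $i\ge1$, the \emph{cap} $C_i$ consists of $z_i$ together with the points strictly above $\ell_i$ if $i$ is odd, or strictly below $\ell_i$ if $i$ is even. We also put $C_0=\{z_0\}$ and $C_{-1}=C_{-2}=\emptyset$. The sets $C_i$ and $C_i\setminus\{z_i\}$ are separable.

A half-turn of the plane preserves slopes and exchanges the two rules. Accordingly, we argue for odd indices. The \emph{mirror} of a statement is obtained by exchanging odd with even, above with below, and left with right.

\begin{lemma}\label{le:stairs}
The process is well defined and stops at a point $z_t$ of $e$. For odd $i$ with $1\le i<t$, the following hold.

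\noindent{\rm (i)} $s_{i-1}<s_i<\sigma$, and both points of $e$ are to the right of $z_i$.

\noindent{\rm (ii)} Every point of $S$ on or below $e$ is on or below $\ell_i$. In particular, $C_i$ lies strictly above $e$.

\noindent{\rm (iii)} If a line $g$ has slope in $(s_i,\sigma)$ and contains a point of $S$ that is on or below $e$, then $C_i$ lies strictly above $g$.

\noindent The mirror statements hold for even $i$ with $2\le i<t$, and the mirror of {\rm (iii)} also holds for $i=0$.
\end{lemma}

\begin{proof}
We prove (i) and (ii) by induction. For $i=1$, the points of $e$ are to the right of $z_1$, so $z_2$ exists and $s_1>s_0$. For odd $i\ge3$, the mirror of (ii) shows that the two points of $e$ are strictly above $\ell_{i-1}$. At $z_i$ and to its left, $\ell_{i-1}$ is above $e$. Hence both points of $e$ are to the right of $z_i$, and their slopes with $z_i$ exceed $s_{i-1}$. So $z_{i+1}$ exists and $s_i>s_{i-1}$.

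Since $\ell_i$ goes from a point above $e$ to a point on or below $e$ further right, we have $s_i<\sigma$. Part (ii) holds to the right of $z_i$ by the choice of $z_{i+1}$. It holds elsewhere because $\ell_i$ is above $e$ there. Even indices are handled by the mirror argument. The slopes increase strictly, so the process stops.

For (iii), let $y$ be the given point of $g$. It is on or below both $e$ and $\ell_i$. To the left of $y$, the line $g$ is strictly below $\ell_i$. Everywhere else it is on or below $e$. The points of $C_i$ are on or above $\ell_i$ and strictly above $e$, so they are strictly above $g$.

Finally, a line of slope less than $\sigma$ through a point of $S$ on or above $e$ meets the $y$-axis on or above $e$, and hence above $z_0$. This is the case $i=0$.
\end{proof}

We call $z_0,\dots,z_t$ the \emph{staircase} of $e$, and its points \emph{corners}. Each $\ell_i$ with $i\ge1$ contains a point of $S$ on or above $e$ and one on or below $e$. So Lemma \ref{le:stairs}(iii) applies to $g=\ell_i$ and to every earlier cap. In particular,
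\begin{equation}\label{eq:nested}
C_{i-2}\subseteq C_i\setminus\{z_i\}\qquad(1\le i<t).
\end{equation}

\paragraph{Loose corners.}
Let $2\le i<t$. The point $z_0$ is to the left of $z_i$ and strictly below $\ell_i$, so $\slp(z_i,z_0)>s_i$. We may thus define the \emph{successor} $z_i^+$ as the point $y\in S$ for which $\slp(z_i,y)$ is smallest subject to $\slp(z_i,y)>s_i$. It is the first point met when $\ell_i$ is rotated counterclockwise about $z_i$.

We say that $z_i$ is \emph{loose} if $z_i^+\in C_i$. For odd $i$ this means that $z_i^+$ is to the right of $z_i$, and for even $i$ that it is to the left.

\begin{lemma}\label{le:gain}
Let $z_i$ be loose, and let $A\subseteq C_{i-2}$ be a separable set that does not contain $z_i^+$. Then $\ch(A,C_i)\ge\ch(A,C_{i-2})+1$.
\end{lemma}

\begin{proof}
Say that $i$ is odd. During the rotation, $z_{i+1}$ drops below the line and no point crosses it. So the points strictly above the line $z_iz_i^+$ are those of $C_i\setminus\{z_i,z_i^+\}$. It follows that $C_i\setminus\{z_i^+\}$ is separable, and it contains $A$. By Lemma \ref{le:chain}, some chain from $A$ to $C_i$ ends with $z_i^+$. By \eqref{eq:nested} and Lemma \ref{le:chain}, at least $\ch(A,C_{i-2})$ others end with $z_i$.
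\end{proof}

\begin{lemma}\label{le:loose}
For $3\le i<t$, at least one of $z_{i-1}$ and $z_i$ is loose.
\end{lemma}

\begin{proof}
Say that $i$ is odd, and write $z=z_{i-1}$, $w=z_i$, $a=\slp(z,z^+)$, and $b=\slp(w,w^+)$. Suppose that neither corner is loose. Then the points $w^+,w,z,z^+$ appear in this order from left to right. The three segments between consecutive ones have slopes $b$, $s_{i-1}$, and $a$, and both $a$ and $b$ exceed $s_{i-1}$. Hence
\[
s_{i-1}<\slp(w^+,z)<b\qquad\text{and}\qquad s_{i-1}<\slp(w,z^+)<a .
\]
By the first pair of inequalities and the choice of $z^+$, we have $a<b$.

On the other hand, $z$ lies on $\ell_{i-2}$, and $z^+$ is to its right with $a>s_{i-2}$. So $z^+\in C_{i-2}$, and by \eqref{eq:nested} it is strictly above $\ell_i$. That is, $\slp(w,z^+)>s_i$. The choice of $w^+$ now gives $b\le\slp(w,z^+)<a$, a contradiction.
\end{proof}

\section{A Lower Bound on $\underline{\sw}(n)$}

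Lemmas \ref{le:gain} and \ref{le:loose} show that a line with a long staircase is heavy. It remains to deal with the possibility that many lines have short staircases. We show that each time two staircases part, the weight of one of the lines is multiplied.

\paragraph{The charging scheme.}
For each inner line $e$, choose a hull edge that it crosses, and construct the corresponding staircase $z_0,\dots,z_t$. The \emph{anchor} of $e$ is its point other than $z_t$. For a constant $\beta$ to be fixed later,
\begin{center}
\emph{the line $e$ charges $m(e)^{-\beta}$ to the pair formed by its hull edge and its anchor.}
\end{center}
There are at most $hn$ such pairs. In view of Lemma \ref{le:reduction}, our goal is to bound the charge to a single pair by a constant.

Fix a hull edge and a point $p$, and let $\mathcal L$ be the set of lines that charge this pair. All their staircases are drawn in the same coordinates and begin with $z_0,z_1$. A line of $\mathcal L$ is determined by its staircase, since it passes through $z_t$ and $p$.

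\paragraph{The staircase tree.}
Consider the tree whose nodes are the initial segments $(z_0,\dots,z_j)$, $j\ge1$, of the staircases of the lines of $\mathcal L$. The children of such a node have the form $(z_0,\dots,z_j,v)$. We rank them $1,2,\dots$ in \emph{decreasing} order of $\slp(z_j,v)$. For $e\in\mathcal L$ and $1\le j<t$, let $\rho_j$ be the rank of $(z_0,\dots,z_{j+1})$. The sequence $\rho_1,\dots,\rho_{t-1}$ determines $e$.

\begin{lemma}\label{le:branch}
Let $e\in\mathcal L$, and let $1\le j<t$ be an index with $\rho_j\ge2$.

\noindent{\rm (i)} $\ch(C_{j-2},C_j)\ge\rho_j$.

\noindent{\rm (ii)} For each $i\in\{j+2,j+4,\dots\}$ with $i<t$, one of the corners $z_{i-1},z_i$ is loose and has its successor outside $C_{j-2}\cup C_{j-1}$.
\end{lemma}

\begin{proof}
Say that $j$ is odd, and put $A=C_{j-1}$ and $B=C_{j-2}$. Let $(z_0,\dots,z_j,v)$ be a child of rank less than $\rho_j$, and let $e'\in\mathcal L$ be a line whose staircase begins in this way. The two staircases share the lines $\ell_0,\dots,\ell_{j-1}$ and the caps $A$ and $B$. The point $v$ is to the right of $z_j$, with $\slp(z_j,v)>s_j$, so $v\in C_j$.

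\smallskip
(i) Let $F_v$ be the set of points strictly above the line $z_jv$. Applying Lemma \ref{le:stairs} and \eqref{eq:nested} to $e'$, we see that $F_v$ lies above $e'$ and contains $B$.

We claim that $F_v\subseteq C_j$. A point of $F_v$ to the right of $z_j$ is clearly above $\ell_j$. A point of $F_v$ to the left of $z_j$ can exist only when $j>1$. It is not in $A$, because $A$ lies below $e'$. So it is on or above $\ell_{j-1}$, and therefore above $\ell_j$. This proves the claim.

Hence there is a chain from $B$ to $C_j$ that passes through $F_v$ and then adds $z_j$. The same is true for $v=z_{j+1}$. These $\rho_j$ sets $F_v$ are distinct: of any two of the points $v$, the one with the larger slope belongs to the set of the other, but not to its own. So we have found $\rho_j$ distinct chains.

\smallskip
(ii) We first compare $e'$ with $e$. The point $p$ was a candidate when $v$ was chosen, and $v\ne p$ since $p$ is the anchor of $e'$. So $v$ is strictly above the line $z_jp$. This line is above $e'$ to the left of $p$, while $v$ is on or below $e'$. Hence $v$ is to the right of $p$. Moreover, $v\in C_j$ is above $e$. As both lines pass through $p$, the slope $\sigma'$ of $e'$ is larger than $\sigma$.

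Write $w=z_i$ and $z=z_{i-1}$. By Lemma \ref{le:stairs}(i), $w$ is to the left of $p$. It is above $e$, and hence also above $e'$. Since $v$ is to the right of $w$ and on or below $e'$, we get $\slp(w,v)<\sigma'$. By \eqref{eq:nested}, $v$ is strictly above $\ell_i$, so $\slp(w,v)>s_i$.

Call a line \emph{good} if $A$ is strictly below it and $B$ is strictly above it. The line $\ell_i$ is good, by Lemma \ref{le:stairs}(iii) for $e$. The line $wv$ is good, by the same lemma for $e'$. The line $ww^+$ passes through $w$ and has an intermediate slope, so it is good too. In particular, $w^+\notin A\cup B$. If $w$ is loose, we are done.

Otherwise $w^+$ is to the left of $w$, and $z$ is loose by Lemma \ref{le:loose}. Then $z^+\in C_{i-1}$ is below $e$, so $z^+\notin B$. Suppose that $z^+\in A$. As in the proof of Lemma \ref{le:loose}, we have $s_{i-1}<\slp(w^+,z)<\slp(w^+,w)$. The choice of $z^+$ gives
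\[
s_{i-1}<\slp(z,z^+)\le\slp(z,w^+).
\]
Since $z^+$ is to the left of $z$, it is below the line $wz$ and on or above the line $w^+z$. It is also below the good line $w^+w$. Therefore $z^+$ lies in the triangle $w^+wz$. But none of the three vertices of this triangle belongs to $A$, and $A$ is separable. This is a contradiction.
\end{proof}

\paragraph{Blocks.}
Let $e\in\mathcal L$. We cut the indices $0,1,\dots,t-1$ into intervals, called \emph{blocks}, by starting a block at $0$ and at every index $j$ with $\rho_j\ge2$. Let $\lambda_0,\lambda_1,\dots,\lambda_r$ be the lengths of the blocks. For $1\le q\le r$, let $\pi_q\ge2$ be the rank $\rho_j$ at the first index $j$ of block $q$. All other ranks equal $1$, so the \emph{code} $(\lambda_0;\pi_1,\lambda_1;\dots;\pi_r,\lambda_r)$ determines $e$.

\begin{lemma}\label{le:product}
Every $e\in\mathcal L$ satisfies
\[
m(e)\ \ge\ \frac{\lambda_0}{3}\,\prod_{q=1}^{r}\left(\pi_q+\left\lfloor\frac{\lambda_q-1}{2}\right\rfloor\right).
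\]
\end{lemma}

\begin{proof}
For a block $\{j,\dots,k-1\}$ of length $\lambda=k-j$, put
\[
M=\ch(C_{j-2},C_u)\cdot\ch(C_{j-1},C_{u'}),
\]
where $\{u,u'\}=\{k-2,k-1\}$ and $u\equiv j\pmod 2$. The even caps are nested and lie below $e$, and the odd caps are nested and lie above $e$. By Lemma \ref{le:chain}, $m(e)$ is at least the product of the numbers $M$ over all blocks.

Suppose that $j\ge1$. We follow the two factors of $M$ as their last cap advances through the block. They start from $\ch(C_{j-2},C_j)\ge\rho_j$, by Lemma \ref{le:branch}(i), and from $\ch(C_{j-1},C_{j-1})=1$. Neither factor ever decreases. The block contains $\lfloor(\lambda-1)/2\rfloor$ disjoint pairs $\{i-1,i\}$ with $i\in\{j+2,j+4,\dots\}$. By Lemmas \ref{le:branch}(ii) and \ref{le:gain}, each pair increases one of the two factors by at least $1$. Since $(\rho_j+a)(1+b)\ge\rho_j+a+b$ for $a,b\ge0$, we get $M\ge\rho_j+\lfloor(\lambda-1)/2\rfloor$.

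In the first block, the chains start at the empty set. We apply Lemmas \ref{le:loose} and \ref{le:gain} to the pairs $\{2,3\},\{4,5\},\dots$ that it contains, and get $M\ge\max\{1,\lfloor\lambda/2\rfloor\}\ge\lambda/3$.
\end{proof}

\paragraph{The maximal charge.}
Let $\zeta$ be the Riemann zeta function. Each integer $M\ge2$ equals $\pi+\lfloor(\lambda-1)/2\rfloor$ for exactly $2(M-1)$ pairs of integers $\pi\ge2$ and $\lambda\ge1$. So, for $\beta>2$,
\[
\kappa(\beta):=\sum_{\pi\ge2}\sum_{\lambda\ge1}\left(\pi+\left\lfloor\frac{\lambda-1}{2}\right\rfloor\right)^{-\beta}
=2\sum_{M\ge2}\frac{M-1}{M^{\beta}}=2\bigl(\zeta(\beta-1)-\zeta(\beta)\bigr).
\]
We have $\kappa(3)<2(1.645-1.202)<1$. By continuity, we can fix $\beta\in(2,3)$ with $\kappa(\beta)<1$. Distinct lines of $\mathcal L$ have distinct codes, so summing Lemma \ref{le:product} over all codes gives
\[
\sum_{e\in\mathcal L}m(e)^{-\beta}\ \le\ 3^{\beta}\zeta(\beta)\sum_{r\ge0}\kappa(\beta)^r\ =\ \frac{3^{\beta}\zeta(\beta)}{1-\kappa(\beta)} .
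\]
Thus no pair is charged more than a constant. Lemma \ref{le:reduction} applies, and $1/\beta>1/3$ leaves room to absorb the logarithms. This proves our main result.

\begin{theorem}\label{th:main}
There is a constant $\varepsilon>0$ such that every set of $n$ points in general position in the plane has $\Omega(n^{7/3+\varepsilon})$ sweeping sequences.
\end{theorem}

\paragraph{How large can the exponent be?}
The following set shows that it cannot exceed $3$. Its dual arrangement is the wiring diagram of cocktail-shaker sort. This is a classical example with few cutpaths (see \cite{Knu92}), and the count \eqref{eq:H} below is not new.

\begin{theorem}\label{th:upper}
For every $n\ge3$, we have $\underline{\sw}(n)<2n^3$.
\end{theorem}

\begin{proof}
For a large number $T$, put $p_k=(-1)^{n-k}(k,T^k)$ and $P_k=\{p_1,\dots,p_k\}$, for $1\le k\le n$. The point $p_k$ is alternately the upper right and the lower left point of $P_k$. If $T$ is large enough, every line from $p_k$ to a point of $P_{k-1}$ has a larger slope than every line spanned by $P_{k-1}$. In particular, $P_n$ is in general position.

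Call a subset \emph{low} if it consists of the points below a nonvertical line. Let $X_i$ denote the set of the $i$ rightmost points of $P_{k-1}$. Order the points by the value of $y-sx$, and let $s$ increase. The order on $P_{k-1}$ first runs through all of its changes, while $p_k$ stays at one end. It then remains the right-to-left order, while $p_k$ moves step by step to the other end. Consequently, the low subsets of $P_k$ are as follows.
\begin{itemize}
\item If $p_k$ is upper right, they are the low subsets of $P_{k-1}$ and the sets $X_i\cup\{p_k\}$.
\item If $p_k$ is lower left, they are the low subsets of $P_{k-1}$ with $p_k$ added, and the sets $X_i$.
\end{itemize}

Let $H_k$ be the number of orderings of $P_k$ all of whose initial segments are low. By the half-turn symmetry, we may compute it with $p_k$ upper right. Then $p_k$ is preceded by some $X_i$, and the rest of the ordering is forced. For $i=k-1$ there are $H_{k-1}$ orderings. For $i<k-1$ the set $X_i$ omits $p_{k-1}$, so by the second case its own order is forced too. Hence $H_k=H_{k-1}+k-1$, and
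\begin{equation}\label{eq:H}
H_k=\binom{k}{2}+1 .
\end{equation}

Now put $a=p_n$, $b=p_{n-1}$, and $Q=P_{n-2}$, and let $X_i$ refer to $Q$. The separable subsets of $P_n$ are the low sets and their complements. By the description above:
\begin{itemize}
\item those containing neither $a$ nor $b$ are the sets $X_i$;
\item those containing both are the complements of the sets $X_j$;
\item those containing $b$ but not $a$ are the low subsets of $Q$ with $b$ added.
\end{itemize}
So a sweeping sequence with $b$ before $a$ lists some $X_i$ in a forced order, and then $b$. It continues through low subsets of $Q$ from $X_i$ to some $Q\setminus X_j$, and ends with $a$ and $X_j$ in a forced order.

Since $X_i$ and $X_j$ are disjoint, $i=0$ or $j=0$, which leaves $2n-3$ pairs $(i,j)$. The middle part extends to one of the orderings counted by $H_{n-2}$. Reversal accounts for the sequences with $a$ before $b$. Thus $\sw(P_n)\le2(2n-3)H_{n-2}<2n^3$.
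\end{proof}

\section{Higher Dimensions}

The planar bound lifts to $\RR^d$ by projecting along spanned directions.

\begin{theorem}\label{th:high}
For fixed $d\ge2$, every set $S$ of $n$ points in general position in $\RR^d$ has $\Omega(n^{2d-5/3})$ sweeping sequences. In particular, the fraction of them that are straight is $O(n^{-1/3})$.
\end{theorem}

\begin{proof}
A small perturbation of a set in general position does not change its separable subsets. For the lower bound we may therefore assume that the coordinates of the points are algebraically independent. Then the difference vectors along the edges of any forest on $S$ with at most $d$ edges are linearly independent.

Choose $d-2$ disjoint pairs of points, in one of $\Omega(n^{2d-4})$ ways, and project $\RR^d$ onto a plane along their difference vectors. Each chosen pair is mapped to a single point. By the independence just noted, the image consists of $n-d+2$ points, no three of them collinear. By Theorem \ref{th:main}, it has $\Omega(n^{7/3+\varepsilon})$ sweeping sequences.

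In such a sequence, replace the image $x$ of each chosen pair by the two points of the pair. The preimage of every initial segment is separable in $\RR^d$. Interpolating between the affine functions for the initial segments just before and just after $x$, we get a line through $x$ that strictly separates its predecessors from its successors. The preimage of this line is a hyperplane that meets $S$ only in the pair. It can be tilted so as to add either point of the pair first. We thus obtain a sweeping sequence of $S$ in which all the chosen pairs are flippable.

For a fixed choice of pairs, distinct planar sequences give distinct sequences of $S$. By Lemma \ref{le:logs}(i), a sequence of $S$ arises from at most $(2\log\sw(S))^{d-2}$ choices of pairs. Hence
\[
\sw(S)\,\bigl(2\log\sw(S)\bigr)^{d-2}=\Omega\left(n^{2d-4+7/3+\varepsilon}\right),
\]
which implies the first claim.

The straight sequences of any set correspond to the cells of a central arrangement of at most $\binom n2$ hyperplanes in $\RR^d$. So there are $O(n^{2d-2})$ of them, and the second claim follows.
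\end{proof}

Consider a zonotope in $\RR^{d+1}$ with $n$ generators, any $d+1$ of which are linearly independent, and a linear functional that vanishes on none of them. Rescaling the generators does not affect the monotone paths or their coherence, so we may assume that the functional equals $1$ on each generator. The generators then form a set in general position in a $d$-dimensional affine space. By Theorem \ref{th:high}, only an $O(n^{-1/3})$ fraction of the monotone paths are coherent.

\section{Conclusion}

We have shown that no planar set in general position has as few as $O(n^2)$ sweeping sequences, and that the minimum lies between $\Omega(n^{7/3})$ and $2n^3$. Its exact order remains open.

There is visible slack in two places. First, Lemma \ref{le:branch}(ii) uses only one of the children of smaller rank, and Lemma \ref{le:product} uses it only until the next block begins. Second, the charging scheme examines the lines through one point at a time, and never compares the staircase trees of different anchors. It would be interesting to know whether these observations can raise the exponent all the way to $3$.

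\end{document}
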